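\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\title[Ideal inclusion times]{The classification of ideal inclusion times for iterated endomorphisms of $K$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be an endomorphism of a finitely generated commutative algebra over a field $K$, and let $I,J$ be ideals. Bell and Lagarias asked whether, in characteristic zero, the set $S(I,J)$ of $n$ with $I\supseteq(\tau^n)^{-1}(J)$ is eventually periodic, as it is for automorphisms. We determine exactly which sets occur, over every field. They are the sets of $n$ for which a system of linear equations, described by an algorithm using space $O(n)$, has a solution. In characteristic zero they include every context-sensitive set of natural numbers. All of them occur already for polynomial endomorphisms that extend to projective space, with $I$ of codimension two as a vector subspace. We also show that in characteristic zero every set decidable in time $O(n)$ occurs, up to a finite set, with $I$ maximal and $J$ prime.
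\end{abstract}

\maketitle

\section{Introduction}

The Skolem--Mahler--Lech theorem says that the zero set of a linear recurrence in characteristic zero is eventually periodic. Bell and Lagarias \cite{BL} extended it to inclusions of ideals under an automorphism, and posed two problems for endomorphisms. This paper solves one of them completely, by identifying the class of sets that takes the place of the eventually periodic ones.

\subsection{The Skolem--Mahler--Lech theorem for ideals}

A subset of $\NN=\{0,1,2,\dots\}$ has the \emph{SML property} if it is the union of a finite set and finitely many infinite arithmetic progressions. Bell \cite{Be06} proved that, in characteristic zero, the times at which an orbit of an automorphism of an affine variety visits a subvariety form such a set. The dynamical Mordell--Lang conjecture predicts the same for all endomorphisms. It is known, for example, for \'etale maps \cite{BGT10} and for polynomial maps of the plane over $\overline{\mathbb Q}$ \cite{Xie}. At the level of ideals one has the following result.

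\begin{thm}[Bell--Lagarias \cite{BL}]\label{thm:BL}
Let $A$ be a finitely generated commutative algebra over a field $K$ of characteristic zero, let $\sigma$ be a $K$-algebra automorphism of $A$, and let $I,J$ be ideals. Then $\{n\in\ZZ:\sigma^n(I)\supseteq J\}$ is the union of a finite set and finitely many two-sided arithmetic progressions.
\end{thm}

For a $K$-algebra endomorphism $\tau$, write $\tau^{-n}(J)$ for the preimage of $J$ under $\tau^n$. Section 1.4 of \cite{BL} asks whether the SML property persists for the two sets
\begin{align*}
S(I,J)&=\{n\in\NN: I\supseteq\tau^{-n}(J)\},\\
S'(I,J)&=\{n\in\NN:\tau^{-n}(I)\supseteq J\},
\end{align*}
and notes that no counterexample was known for either. Our subject is $S(I,J)$.

\subsection{Main result}

The answer is expressed in terms of linear algebra in exponentially many unknowns.

\begin{defi}\label{def:F}
A sequence of matrices $(M_n)_{n\in\NN}$ over a field is a \emph{linear-space family} if:
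\begin{enumerate}
\item the rows and columns of $M_n$ are indexed by words of length $O(n+1)$ over a fixed finite alphabet;
\item all entries lie in one finite set, independent of $n$;
\item a deterministic Turing machine, given $n$ and two words, decides whether they are a row index and a column index of $M_n$, and if so names the entry, using space $O(n+1)$.
\end{enumerate}
Let $p$ be zero or a prime. We write $\sF_p$ for the class of sets
\[
\{n\in\NN: M_nx=b_n\text{ has a solution}\},
\]
where $(M_n)$ and $(b_n)$ are linear-space families of matrices and column vectors over the prime field of characteristic $p$.
\end{defi}

\begin{thm}[Classification of ideal inclusion times]\label{thm:main}
Let $K$ be any field, of characteristic $p\ge0$. For $S\subseteq\NN$ the following are equivalent.
\begin{enumerate}
\item[(a)] $S=S(I,J)$ for some finitely generated commutative $K$-algebra $A$, some $K$-algebra endomorphism $\tau$, and some ideals $I,J$.
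\item[(b)] $S=S(I,J)$, where $A=K[v_1,\dots,v_d]$, the endomorphism $\tau$ has integer coefficients and extends to an endomorphism of $\PP^d$,
\[
I=(v_1^2,v_2,\dots,v_d),
\]
and $J$ is a primary ideal whose radical $P$ is generated by linear forms and satisfies $P^2\subseteq J$.
\item[(c)] $S\in\sF_p$.
\end{enumerate}
\end{thm}

In particular the class of sets $S(I,J)$ depends only on the characteristic. To see how large it is, identify $S$ with the language $\{1^n:n\in S\}$. Throughout, time and space are measured in terms of $n$, not $\log n$. The SML property says that this language is regular. We call $S$ \emph{context-sensitive} if the language is accepted by a nondeterministic machine in space $O(n)$.

\begin{cor}\label{cor:space}
Fix a field $K$.
\begin{enumerate}
\item The sets of the form $S(I,J)$ form a Boolean algebra.
\item Every set decidable in space $O(n)$ has this form. In characteristic zero, so does every context-sensitive set.
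\item Every set of this form is decidable in space $O(n^2)$.
\end{enumerate}
Consequently $E\subseteq\NN$ is decidable in polynomial space if and only if $\{m^c:m\in E\}$ has the form $S(I,J)$ for some integer $c\ge1$.
\end{cor}

Thus the primes, the twin primes, the squarefree numbers, and the set of $n$ for which $2^n-1$ is prime all occur. The ideals in Theorem \ref{thm:main}(b) are not radical, but the failure of the SML property does not depend on nilpotents.

\begin{thm}[Prime ideals]\label{thm:prime}
Let $K$ have characteristic zero, and let $S\subseteq\NN$ be decidable in time $O(n)$ by a deterministic multitape Turing machine. There are an injective endomorphism of a polynomial ring over $K$, a maximal ideal $I$, and a prime ideal $J$, such that $S(I,J)$ differs from $S$ by a finite set.
\end{thm}

This applies to every set decidable in time polynomial in $\log n$.

The main work is the implication (c)$\Rightarrow$(b) of Theorem \ref{thm:main}, which has three steps. We first replace an arbitrary linear-space system by one whose coefficients are computed by a finite automaton (Lemma \ref{lem:auto}). We then pack its matrix into a single polynomial in four variables, so that solvability is decided by membership of a monomial in an ideal with three generators (Lemma \ref{lem:member}). Finally, we make an endomorphism produce these polynomials in the square-zero directions of $A/J$. A single tangent vector then detects the membership (Lemma \ref{lem:tangent}). Since the computation takes place in square-zero directions, we may add a high power of each coordinate to the map without disturbing it. This is why the map can be made to extend to $\PP^d$.

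\subsection{Scheme version of the main result}

Let $f$ be the endomorphism of $\operatorname{Spec}A$ induced by $\tau$, and let $Z,Y$ be the closed subschemes defined by $I,J$. The ideal $\tau^{-n}(J)$ defines the scheme-theoretic image $\overline{f^n(Y)}$. Hence
\[
S(I,J)=\{n:Z\subseteq\overline{f^n(Y)}\},\qquad
S'(I,J)=\{n:\overline{f^n(Z)}\subseteq Y\}.
\]
Theorem \ref{thm:main} says that every set of the first kind arises from an endomorphism of projective space, with $Z$ a tangent vector at a fixed point and $Y$ a first-order thickening of a linear subspace.

\subsection{Related work and remaining questions}

The closest earlier work concerns the different sets $\{n:f^n(Y)\cap Z\ne\emptyset\}$. Lee and Nam realized the composite numbers in this way; see \cite[Example 1.12]{YZ}. Bell \cite{Be26} extended their construction to the sets of $n$ for which a fixed Diophantine equation with parameter $n$ is solvable in $\{0,\dots,n\}$. He deduced an undecidability theorem and a counterexample to a conjecture on coherent sheaves. These constructions use birational maps that contract divisors, and they do not characterize the sets that occur.

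The class $\sF_0$ is the unary, exponentially scaled version of the feasibility class studied by Allender, Beals and Ogihara \cite{ABO}. Encoding computations by linear systems on configuration graphs is standard in that subject. Space-bounded computation was first encoded in ideal membership by Mayr and Meyer \cite{MM}, using a growing number of variables. Here the number of variables and the map must both be independent of $n$. The proof of Theorem \ref{thm:prime} uses the known simulation of Turing machines by piecewise affine maps \cite{KCG}, followed by the usual tropical lift. A lift of this kind is applied to positivity problems in \cite{Pos}.

We do not settle the question for $S'(I,J)$. It is equivalent to the dynamical Mordell--Lang conjecture for affine space, as we explain in the Appendix. For radical ideals, Theorem \ref{thm:prime} and Corollary \ref{cor:space}(3) bound the class of sets $S(I,J)$ from both sides, but do not determine it.

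\section{Preliminaries on linear systems}

In this section $K$ is a field of characteristic $p\ge0$, and $k$ is its prime field. We repeatedly use the following observation. In a fixed number of variables, a monomial of degree $2^{O(n+1)}$ is named by $O(n+1)$ bits. So multiplication by a fixed polynomial, on polynomials of degree at most $2^{c(n+1)}$ for a fixed integer $c$, is given by a linear-space family.

\subsection{Closure properties}

\begin{lem}\label{lem:closure}
The class $\sF_p$ is a Boolean algebra. If $M_n,N_n,P_n,b_n$ are linear-space families over $K$ of compatible shapes, then $\sF_p$ contains the sets
\[
\{n:M_nx=b_n\text{ is solvable over }K\}
\quad\text{and}\quad
\{n:P_n(\ker M_n)\subseteq\im N_n\}.
\]
\end{lem}

\begin{proof}
Over any field we have
\begin{align}
Mx=b\text{ is unsolvable}
&\iff yM=0,\ yb=1\text{ is solvable},\label{eq:dual}\\
P(\ker M)\subseteq\im N
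&\iff P=XM+NY\text{ is solvable in }X,Y.\label{eq:contain}
\end{align}
For the forward direction of \eqref{eq:contain}, note that $P$ induces a linear map $\im M\to\operatorname{coker}N$. Extend and lift it to $X$. Then $P-XM$ has image in $\im N$, so it equals $NY$ for some $Y$. The reverse direction is clear.

Both conversions take linear-space families to linear-space families over the same field. By \eqref{eq:dual}, $\sF_p$ is closed under complements, and block diagonal systems give intersections. By \eqref{eq:contain}, it remains only to treat solvability over $K$.

Solvability is unaffected by field extension. We may therefore assume that $K$ is generated by the finitely many entries, and so is finite over a rational function field $L=k(t_1,\dots,t_r)$. Expand in a basis of $K/L$ and clear one common denominator. We obtain an equivalent linear-space system $M_nx=b_n$ over $L$, with entries in a finite subset of $k[t_1,\dots,t_r]$.

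By Cramer's rule there is an integer $c$ with the following property. The system is solvable if and only if
\[
M_nx=\delta b_n,\qquad\delta\ne0,
\]
has a solution in polynomials of degree at most $2^{c(n+1)}$. Comparing coefficients turns $M_nx=\delta b_n$ into a homogeneous linear-space system $M'_n$ over $k$. Let $P'_n$ be the projection onto the coefficients of $\delta$. The original system is solvable exactly when $P'_n(\ker M'_n)\ne0$. This defines a set in $\sF_p$, by \eqref{eq:contain} and \eqref{eq:dual} over $k$.
\end{proof}

\subsection{Automatic systems}

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. Call a sequence of integer matrices $M_n$, indexed by $\Sigma^n\times\Sigma^n$, \emph{automatic} if
\begin{equation}\label{eq:auto}
M_n(u,v)=\alpha\,T_{u_0v_0}T_{u_1v_1}\cdots T_{u_{n-1}v_{n-1}}\,\omega
\end{equation}
for fixed square integer matrices $T_{ab}$, an integer row vector $\alpha$, and an integer column vector $\omega$. If a deterministic finite automaton reads the pairs $(u_i,v_i)$ in order, then the indicator function of the relation it accepts has this form: take the $T_{ab}$ to be its transition matrices. Block sums show that integer linear combinations of automatic sequences are automatic.

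Write $\mathbf e$ for the unit row vector supported at the word $0^n$.

\begin{lem}\label{lem:auto}
For each $S\in\sF_p$ there is an automatic sequence $M_n$ such that, for all $n\ge1$,
\[
n\notin S\iff\mathbf e\text{ lies in the row space of }M_n\text{ over }K.
\]
\end{lem}

\begin{proof}
Take a system defining $S$. By clearing denominators, or by lifting from $\ZZ/p\ZZ$, we may suppose that its entries are integers. Adjoin the negative of its right-hand side as a distinguished column. We obtain a linear-space family $H_n$ such that $n\in S$ exactly when $H_nx=0$ has a solution whose distinguished coordinate is nonzero.

We now pack a bounded number of symbols into each letter, and add zero rows and columns. This lets us assume, for $n\ge1$, that $H_n$ is indexed by $\Delta^n\times\Delta^n$ for a finite alphabet $\Delta$, with distinguished column $0^n$. By tape compression, $H_n(i,j)$ is computed by a deterministic one-tape machine on exactly $n$ cells. Each cell has two read-only tracks, holding $i$ and $j$, and a work track. The end cells are marked, and the head never moves beyond them. The halting state names the output.

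Encode a configuration by a word of length $n$ over an alphabet $\Gamma$ disjoint from $\Delta$, writing the state in the scanned cell. Put $\Sigma=\Delta\sqcup\Gamma$. Let $C(i,j)$ be the initial configuration on input $(i,j)$. For a configuration $C$, let $j(C)$ be its second track. Let $C'$ be its successor if it is not halting, and let $h(C)$ be its output if it is.

Introduce unknowns $x_j$ for $j\in\Delta^n$ and $x_C$ for all configurations $C$, subject to
\begin{equation}\label{eq:config}
\begin{aligned}
\sum_{j\in\Delta^n}x_{C(i,j)}&=0&&(i\in\Delta^n),\\
x_C-x_{C'}&=0&&(C\text{ not halting}),\\
x_C-h(C)x_{j(C)}&=0&&(C\text{ halting}).
\end{aligned}
\end{equation}
Index these equations by the words $i$ and $C$. Let all other words in $\Sigma^n$ index zero rows and zero columns. The resulting matrix $M_n$ is an integer linear combination of the indicator functions of finitely many relations:
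\begin{itemize}
\item $v$ is an initial configuration with first track $u$;
\item $u$ is a configuration and $v=u$;
\item $u$ is a nonhalting configuration and $v=u'$;
\item $u$ is a halting configuration with a specified output, and $v=j(u)$.
\end{itemize}
A finite automaton can check each of these, since one step of the machine changes only cells next to the head. Thus $M_n$ is automatic.

Every solution of \eqref{eq:config} satisfies $x_{C(i,j)}=H_n(i,j)x_j$, and so restricts to a solution of $H_nx=0$. Conversely, any solution of $H_nx=0$ extends to \eqref{eq:config}. Put $x_C=h(C^*)x_{j(C)}$ if the run from $C$ reaches a halting configuration $C^*$, and put $x_C=0$ otherwise.

Hence $n\notin S$ exactly when the coordinate $x_{0^n}$ vanishes on $\ker M_n$. This says that $\mathbf e$ is in the row space.
\end{proof}

\section{From ideal inclusions to linear systems}

We use the degree bound of Dub\'e \cite{Du}. Over any field, an ideal in $m$ variables generated in degree at most $e$ has, for each monomial order, a Gr\"obner basis of degree at most $2(e^2/2+e)^{2^{m-1}}$. For fixed $m$ this is polynomial in $e$.

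\begin{prop}\label{prop:upper}
Every set $S(I,J)$ over a field $K$ of characteristic $p$ belongs to $\sF_p$.
\end{prop}

\begin{proof}
Write $A$ as a quotient of a polynomial ring, lift $\tau$ to an endomorphism of that ring, and replace $I,J$ by their preimages. This does not change $S(I,J)$. So assume $A=K[x_1,\dots,x_d]$ and $\tau(x_i)=F_i$. Let $D\ge2$ be a power of two that bounds the degrees of the $F_i$. Fix Gr\"obner bases $G_1,\dots,G_s$ of $J$ and $H_1,\dots,H_t$ of $I$ for an order refining total degree.

After renaming $y$ as $x$, the ideal $\tau^{-n}(J)$ is the elimination ideal
\[
K[y]\cap\bigl(G_1(x),\dots,G_s(x),\
y_1-\tau^n(x_1),\dots,y_d-\tau^n(x_d)\bigr).
\]
By Dub\'e's bound it is generated in degree at most $E=2^{c(n+1)}$, for an integer $c$ independent of $n$. Put $B=D^nE$.

The coefficients of $\tau^n$ need not lie in a finite set, so we apply $\tau$ one step at a time. Take unknown polynomials $P_0,\dots,P_n,U_j\in K[x]$ and $Q_{l,i}\in K[x,y]$, all of degree at most $B$, and impose
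\begin{equation}\label{eq:chain}
\begin{aligned}
P_l(y)-P_{l+1}(x)&=\sum_{i=1}^d\bigl(y_i-F_i(x)\bigr)Q_{l,i}(x,y)
\qquad(0\le l<n),\\
P_n&=\sum_{j=1}^sU_jG_j.
\end{aligned}
\end{equation}
This is a homogeneous linear-space system in the coefficients of the unknowns. Let $W_n$ be the space of polynomials $P_0$ that occur in its solutions.

Substituting $y=F(x)$ gives $P_{l+1}=\tau(P_l)$, so $W_n\subseteq\tau^{-n}(J)$. Conversely, let $P_0\in\tau^{-n}(J)$ have degree at most $E$, and put $P_l=\tau^l(P_0)$. Replacing the $y_i$ by the $F_i(x)$ one at a time gives polynomials $Q_{l,i}$ of degree at most $D^{l+1}E\le B$. Division by the Gr\"obner basis gives $U_j$ of degree at most $B$. Thus $P_0\in W_n$, and $W_n$ generates $\tau^{-n}(J)$.

It follows that $n\in S(I,J)$ if and only if $W_n\subseteq I$. By division once more, this is equivalent to
\[
W_n\subseteq\Bigl\{\sum_{j=1}^tV_jH_j:\deg V_j\le B\Bigr\}.
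\]
Lemma \ref{lem:closure} now applies.
\end{proof}

\section{From linear systems to ideal inclusions}

Fix $S\in\sF_p$, and let $M_n$ be the automatic sequence of Lemma \ref{lem:auto}, written as in \eqref{eq:auto} with $m\times m$ matrices $T_{ab}$. Put
\[
D=3q,\qquad R=K[t_0,t_1,t_2,t_3,t_4].
\]

\subsection{An ideal with three generators}

Let $n\ge1$. For $u\in\Sigma^n$ put $[u]=\sum_{l<n}u_lD^l$, and put $N=(q-1)\sum_{l<n}D^l$. Distinct words give distinct integers $[u]$ between $0$ and $N$. Define
\begin{gather*}
g_1=\sum_{u,v\in\Sigma^n}M_n(u,v)\,
t_1^{[u]}t_2^{N-[u]}t_3^{[v]}t_4^{N-[v]},\\
g_2=t_1^{N+1},\qquad g_3=t_2^{N+1},\qquad g_4=(t_1t_2t_4)^N.
\end{gather*}

\begin{lem}\label{lem:member}
For $n\ge1$, we have $g_4\in(g_1,g_2,g_3)$ in $K[t_1,\dots,t_4]$ if and only if $n\notin S$.
\end{lem}

\begin{proof}
Grade the ring by the degree in $(t_1,t_2)$ and the degree in $(t_3,t_4)$. All four polynomials are bihomogeneous, with $g_1$ of bidegree $(N,N)$ and $g_4$ of bidegree $(2N,N)$. Membership is therefore equivalent to a congruence
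\[
g_4\equiv Cg_1\pmod{(g_2,g_3)},\qquad
C=\sum_{j=0}^Nc_jt_1^{N-j}t_2^j,\quad c_j\in K.
\]
The only monomial of degree $2N$ in $t_1,t_2$ outside $(g_2,g_3)$ is $(t_1t_2)^N$. Hence
\[
Cg_1\equiv(t_1t_2)^N\sum_v\Bigl(\sum_uc_{[u]}M_n(u,v)\Bigr)
t_3^{[v]}t_4^{N-[v]}.
\]
This is congruent to $g_4$ exactly when $(c_{[u]})_u\,M_n=\mathbf e$. Now apply Lemma \ref{lem:auto}.
\end{proof}

These polynomials obey a recursion in $n$. Set
\[
T(t)=\sum_{a,b\in\Sigma}T_{ab}\,t_1^at_2^{q-1-a}t_3^bt_4^{q-1-b},
\]
and form the block matrices
\begin{gather*}
L(t)=\diag\bigl(T(t),\,t_1^{q-1},\,t_2^{q-1},\,(t_1t_2t_4)^{q-1}\bigr),\\
\eta=(\alpha,t_1,t_2,1),\qquad\Omega=\diag(\omega,1,1,1).
\end{gather*}
Here $\eta$ is a row of length $m+3$, and $\Omega$ has size $(m+3)\times4$. Write $t^j$ for the coordinatewise $j$th power. Expanding the product and using \eqref{eq:auto} gives
\begin{equation}\label{eq:product}
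\eta\,L(t)L(t^D)\cdots L(t^{D^{n-1}})\,\Omega=(g_1,g_2,g_3,g_4).
\end{equation}

\subsection{Detecting membership with a tangent vector}

Let $\phi(X)=X^D+X$, let $\phi^n$ be its $n$th iterate, and let $R[\varepsilon]$ be the ring of dual numbers over $R$, so that $\varepsilon^2=0$.

\begin{lem}\label{lem:tangent}
Let $n\ge0$ and $h_0,\dots,h_l\in R$. Define
\[
\rho:K[x_0,\dots,x_4,w_0,\dots,w_4,v_0,\dots,v_l]\longrightarrow R[\varepsilon]
\]
by $x_i\mapsto\phi^n(t_i)$, $w_i\mapsto t_i^{D^n}$ and $v_j\mapsto\varepsilon h_j$. Let $I$ be generated by $v_0^2$ and all variables other than $v_0$. Then $\ker\rho\not\subseteq I$ if and only if
\[
rh_0\in(h_1,\dots,h_l)R\quad\text{for some }r\in R\text{ with }r(0)\ne0.
\]
\end{lem}

\begin{proof}
Write a polynomial as $P=P_*+\sum_jP_jv_j$ plus terms of degree at least two in the $v_j$, where $P_*,P_j\in K[x,w]$. Then
\[
\rho(P)=\rho(P_*)+\varepsilon\sum_j\rho(P_j)h_j.
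\]
Moreover $P\in I$ exactly when $P_*(0)=P_0(0)=0$, and $\rho$ preserves constant terms on $K[x,w]$. Put $R'=\rho(K[x,w])\subseteq R$. We conclude that $\ker\rho\not\subseteq I$ if and only if there is a relation
\[
\sum_jr_jh_j=0,\qquad r_j\in R',\quad r_0(0)\ne0.
\]

It remains to replace $R'$ by $R$. The ring $R$ is finite over $R'$, because $R'$ contains each $t_i^{D^n}$. Let $\mathfrak m\subset R'$ be the ideal of elements vanishing at the origin. Since $\phi^n$ has a simple zero at $0$, the polynomials $\phi^n(t_i)$ and $t_i^{D^n}$ generate the ideal $(t_i)$ of $K[t_i]$. Thus $\mathfrak mR=(t_0,\dots,t_4)$, and so $\mathfrak m(R/R')=R/R'$. Nakayama's lemma gives $c\in1+\mathfrak m$ with $cR\subseteq R'$. Multiplication by $c$ turns a relation over $R$ into one over $R'$, without changing $r_0(0)$.
\end{proof}

\subsection{The endomorphism}

Let $A$ be the polynomial ring over $K$ in $x_0,\dots,x_4$, $w_0,\dots,w_4$, and the entries of the rows $\by=(y_1,\dots,y_{m+3})$ and $\bz=(z_1,\dots,z_4)$. Define $\tau$ by
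\begin{equation}\label{eq:tau}
\begin{aligned}
x_i&\mapsto x_i^D+x_i,&\qquad
\by&\mapsto\by^D+w_0\,\by L(w),\\
w_i&\mapsto w_i^D,&
\bz&\mapsto\bz^D+\by L(w)\Omega.
\end{aligned}
\end{equation}
Let $I$ be generated by $z_4^2$ and all variables other than $z_4$. Put $\chi=1$ if $0\in S$, and $\chi=0$ otherwise. Let $J$ be the kernel of the homomorphism $\pi:A\to R[\varepsilon]$ given by
\[
x_i\mapsto t_i,\qquad w_i\mapsto t_i,\qquad
\by\mapsto\varepsilon t_0\eta,\qquad
\bz\mapsto\varepsilon(0,0,0,\chi).
\]

\begin{prop}\label{prop:lower}
These data have the properties listed in Theorem \ref{thm:main}{\rm(b)}, and $S(I,J)=S$.
\end{prop}

\begin{proof}
The entries of $L$ have degree at most $3q-3$. So $\tau$ sends each variable to its $D$th power plus terms of smaller degree, and hence extends to an endomorphism of projective space. Every zero divisor of $R[\varepsilon]$ is nilpotent, so $J$ is primary. Its radical is
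\[
P=\pi^{-1}(\varepsilon R)=(w_0-x_0,\dots,w_4-x_4,\by,\bz),
\]
and $P^2\subseteq J$.

We have $\tau^{-n}(J)=\ker(\pi\tau^n)$. Put $e_n=1+\sum_{l<n}D^l$. The terms $\by^D$ and $\bz^D$ in \eqref{eq:tau} vanish on multiples of $\varepsilon$. By induction, $\pi\tau^n$ therefore sends
\[
x_i\mapsto\phi^n(t_i),\qquad w_i\mapsto t_i^{D^n},\qquad
\by\mapsto\varepsilon t_0^{e_n}\eta L(t)\cdots L(t^{D^{n-1}}).
\]
For $n\ge1$, formula \eqref{eq:product} shows that it sends
\[
\bz\mapsto\varepsilon t_0^{e_{n-1}}(g_1,g_2,g_3,g_4).
\]

Apply Lemma \ref{lem:tangent} with $v_0=z_4$. For $n\ge1$ it shows that $n\notin S(I,J)$ if and only if there is $r\in R$ with $r(0)\ne0$ and
\begin{equation}\label{eq:local}
r\,t_0^{e_{n-1}}g_4\in t_0^{e_{n-1}}(g_1,g_2,g_3)+t_0^{e_n}\mathfrak a,
\end{equation}
where $\mathfrak a$ is generated by the entries of $\eta L(t)\cdots L(t^{D^{n-1}})$.

Suppose \eqref{eq:local} holds. Divide by $t_0^{e_{n-1}}$ and set $t_0=0$. Since $e_n>e_{n-1}$, the contribution of $\mathfrak a$ disappears, and we get $r|_{t_0=0}\,g_4\in(g_1,g_2,g_3)$. This ideal is homogeneous, so taking the term of lowest degree gives $g_4\in(g_1,g_2,g_3)$. Conversely, this membership implies \eqref{eq:local} with $r=1$. By Lemma \ref{lem:member}, $n\notin S(I,J)$ if and only if $n\notin S$.

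For $n=0$ we have $h_0=\chi$ in Lemma \ref{lem:tangent}, while all the other $h_j$ vanish at the origin. Hence $0\in S(I,J)$ exactly when $\chi=1$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a). Proposition \ref{prop:upper} shows that (a) implies (c), and Proposition \ref{prop:lower} shows that (c) implies (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
Part (1) follows from Lemma \ref{lem:closure}.

For (2), take a machine accepting $S$ in space $O(n)$. Add a step counter with a sufficiently large linear number of bits, and stop the machine when the counter is full. The configuration graph is then acyclic. Impose $x_C=1$ for accepting configurations $C$, and $x_C=\sum_{C\to C'}x_{C'}$ for all others. This linear-space system has a unique solution, which counts accepting paths. Add the equation $x_{C_0}=0$, where $C_0$ is the initial configuration. In characteristic zero, the enlarged system is solvable exactly when $n\notin S$. For a deterministic machine the count is $0$ or $1$, so the same holds in every characteristic. Taking the complement gives $S\in\sF_p$.

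For (3), solvability is an equality of two ranks. The rank over a fixed prime field of a matrix of size $B$ with bounded integer entries can be computed in uniform $\mathrm{NC}^2$, and hence in space $O(\log^2B)$; see \cite{Mu,Bo}. Here $B=2^{O(n)}$, and each entry can be recomputed when needed in space $O(n)$.

Finally, if $E$ is decidable in space $O(m^c)$, then $\{m^c:m\in E\}$ is decidable in linear space, and (2) applies. The converse follows from (3).
\end{proof}

\section{The case of prime ideals}

We now prove Theorem \ref{thm:prime}. The computation will be carried by orders of vanishing, in place of coefficients. Let $S$ be as in the theorem. Call a real function \emph{piecewise affine} if it is built from rational affine functions by rational linear combinations and minima.

\begin{lem}\label{lem:PL}
There is a map $\Phi:\RR^m\times\RR\to\RR^m$ with piecewise affine coordinates and the following property. Define $\xi_0=0$ and $\xi_{k+1}=\Phi(\xi_k,2k-n)$. For all large $n$, the first coordinate of $\xi_{n-1}$ is $1$ if $n\in S$, and $0$ otherwise.
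\end{lem}

\begin{proof}
Consider a multitape machine over $\{0,1\}$ that starts with all cells zero and receives, in round $k=0,1,\dots$, the signal
\[
\sigma_k=\min\bigl(2,\max(0,2k-n+1)\bigr).
\]
While the signal is zero it writes two $1$'s per round. The first nonzero signal comes in round $\lceil n/2\rceil$, and equals $1$ or $2$ according as $n$ is even or odd. In the second case the machine erases one symbol. It has now written $1^n$. It then runs the decision procedure for $S$, performing $c$ steps per round, and keeps the answer in its state. For a large enough constant $c$ and all large $n$, it finishes within $n-1$ rounds.

Encode each half-tape $(a_1,a_2,\dots)$ by $\sum_i2a_i3^{-i}$. Encode the state by a vector of zeros and ones, so that the initial state is zero and the first coordinate records acceptance. This gives a vector $\xi\in\RR^m$.

Fixing the state, the signal, and a sufficiently long bounded prefix of each half-tape confines $(\xi,\sigma)$ to one of finitely many disjoint compact boxes $Q$ with rational vertices. On the configurations in $Q$, one round is given by a rational affine map $\Phi_Q$. For a large integer $C$, the coordinatewise maximum
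\[
\max_Q\bigl(\Phi_Q-C\operatorname{dist}_\infty(\,\cdot\,,Q)\bigr)
\]
is piecewise affine and agrees with $\Phi_Q$ on each $Q$. Substituting the formula for the signal gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
For a positive integer $\kappa$, consider the vectors
\begin{equation}\label{eq:orders}
(U_k,X_k,\Xi_k)=\kappa^k(1,\,2k-n,\,\xi_k).
\end{equation}
They start at $(1,-n,0)$ and evolve by
\[
(U,X,\Xi)\mapsto
\bigl(\kappa U,\ \kappa X+2\kappa U,\ \kappa U\Phi(\Xi/U,X/U)\bigr).
\]
Choose $\kappa$ to clear all denominators. For $U>0$ this rule is then expressed in $U,X,\Xi$ using only $\min$, $+$ and $-$.

Replace these three operations by addition, multiplication and division. We obtain $m+2$ rational functions, each a quotient of nonzero polynomials with nonnegative integer coefficients. Put them over a common denominator and homogenize. This gives nonzero forms $H_0,\dots,H_{m+2}$ in $u=(u_0,\dots,u_{m+2})$, of one positive degree and with nonnegative integer coefficients, that express the same map in the coordinates $u_i/u_0$. The ratio $u_3/u_0$ corresponds to the first coordinate of $\Xi$.

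Define the polynomial map
\[
f(s,r,u,a,b)=\bigl(s,\ rs,\ H(u),\ (a+b)u_0,\ (a+b)u_3\bigr).
\]
Let $J$ be the ideal of the subvariety $Y\cong\mathbb A^5$ on which $u=u_0\cdot(1,s,r,1,\dots,1)$. Let $I$ be the ideal of the point
\[
z:\quad s=0,\quad r=1,\quad u=0,\quad a=1,\quad b=0.
\]
A superscript $(k)$ will denote a coordinate after $k$ iterations. Let $n$ be large.

Consider a point of $Y$ over a valued extension of $K$, with the valuation trivial on $K$. Suppose that
\begin{equation}\label{eq:val}
u_0\ne0,\qquad s\equiv0,\qquad rs^n\equiv1,
\end{equation}
where congruences are modulo the maximal ideal. Call an element \emph{positive of order $j\in\ZZ$} if it is $s^j$ times a unit whose residue is a positive rational number. Sums, products and quotients of positive elements are positive. Their orders are given by $\min$, $+$ and $-$, because residues cannot cancel. The elements $s,r,1$ are positive of orders $1,-n,0$. By induction, $u_0^{(k)}\ne0$, and the ratios $u_i^{(k)}/u_0^{(k)}$ are positive with orders \eqref{eq:orders}. By Lemma \ref{lem:PL},
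\begin{equation}\label{eq:answer}
u_3^{(n-1)}/u_0^{(n-1)}\equiv0\iff n\in S.
\end{equation}

Suppose $z\in\overline{f^n(Y)}$. Choose a valuation ring of $K(Y)$ that dominates the local ring of $\overline{f^n(Y)}$ at $z$. The generic point of $Y$ then satisfies \eqref{eq:val}, and also $a^{(n)}\equiv1$ and $b^{(n)}\equiv0$. Since $b^{(n)}/a^{(n)}$ is the ratio in \eqref{eq:answer}, we get $n\in S$.

Conversely, let $n\in S$, and work over $K((t))$. Take $s=t$, $r=t^{-n}$, $u_0=t^M$ and $b=0$. For large $M$, homogeneity gives $u^{(n)}\equiv0$. We have
\[
a^{(n)}=a\,u_0^{(n-1)}\prod_{k=0}^{n-2}\bigl(u_0^{(k)}+u_3^{(k)}\bigr).
\]
Positivity shows that the coefficient of $a$ is nonzero, so we may choose $a$ with $a^{(n)}=1$. Then $b^{(n)}\equiv0$ by \eqref{eq:answer}. The $n$th image of this point specializes to $z$, and hence $z\in\overline{f^n(Y)}$.

To make the endomorphism injective, add a coordinate $\theta$ that is fixed by the map and vanishes on $Y$ and at $z$. Replace $f$ by $f+\theta\cdot\mathrm{id}$ on the old coordinates. This does not change $S(I,J)$. The new Jacobian determinant $\det(df+\theta\cdot\mathrm{id})$ is monic in $\theta$, so the new map is dominant.
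\end{proof}

\section{Examples}

The first example is a small counterexample with prime ideals that involves no machines.

\begin{exam}
Let $K=\mathbb Q$ and
\[
f(u_0,u_1,u_2,a,b)=
\bigl(u_0u_1^3,\ u_1u_2^3,\ u_2u_0^3,\ (a+b)u_0,\ (a+b)u_1\bigr).
\]
Take $I=(u_0,u_1,u_2,a-1,b)$ and $J=(u_0-u_1^2,u_1-u_2)$. Then $S(I,J)$ has density $1/2$ and contains no infinite arithmetic progression.
\end{exam}

\begin{proof}
On $Y$ we have $u=(s^2,s,s)$. Put $\zeta=e^{2\pi i/3}$ and $\lambda=1+3\zeta$. By induction, $u_j^{(k)}$ is the power of $s$ with exponent
\[
\tfrac43\,4^k+\tfrac23\operatorname{Re}(\zeta^j\lambda^k).
\]
As in the preceding proof, a positive integer $n$ lies in $S(I,J)$ exactly when $u_1^{(n-1)}/u_0^{(n-1)}$ vanishes at $s=0$. This is the condition
\[
\operatorname{Re}\bigl((\zeta-1)\lambda^{n-1}\bigr)>0.
\]
The elements $\lambda$ and $\bar\lambda$ generate the two different primes above $7$ in $\ZZ[\zeta]$, so their ratio is not a root of unity. The arguments of $\lambda^n$ are therefore equidistributed along every infinite arithmetic progression.
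\end{proof}

The second example shows, unconditionally, that the two kinds of ideal inclusion give different classes of sets.

\begin{exam}
By Corollary \ref{cor:space}, the set of squarefree numbers has the form $S(I,J)$ over every field, for a map that extends to projective space. It has positive density and contains no infinite arithmetic progression. By Proposition \ref{prop:down} below, it is never of the form $S'(I,J)$.
\end{exam}

\section{Appendix: the opposite inclusion}

For comparison we record a reduction for $S'(I,J)$. It uses the evaluation maps of \cite{BL}.

\begin{prop}\label{prop:down}
Every set $S'(I,J)$ is a finite intersection of sets $\{n:g^n(x)\in V\}$, where $g$ is a polynomial self-map of an affine space over an extension of $K$, $x$ is a point, and $V$ is closed. Consequently $S'(I,J)$ is the union of finitely many arithmetic progressions and a set of density zero. The SML property for all such sets in characteristic zero is equivalent to the dynamical Mordell--Lang conjecture for affine spaces.
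\end{prop}

\begin{proof}
As before, assume $A=K[x_1,\dots,x_d]$ and $\tau(x_i)=F_i$. By primary decomposition we may assume that $I$ is primary. Choose a Noether normalization $K[t_1,\dots,t_r]\subseteq A/I$, with fraction field $L$. Since $I$ is primary, $A/I$ embeds in the finite-dimensional $L$-algebra $B=(A/I)\otimes_{K[t]}L$.

In a basis of $B$, the map $F:B^d\to B^d$ is polynomial over $L$, and the zero set $V$ of $J$ in $B^d$ is closed. If $\bar x$ is the image of $(x_1,\dots,x_d)$, then $\tau^n(J)\subseteq I$ exactly when $F^n(\bar x)\in V$. This proves the first assertion.

In any characteristic, the return set of a point is the union of finitely many arithmetic progressions and a set of density zero \cite{BGT15}. Both this property and the SML property are preserved by finite intersections. Conversely, taking $I$ to be the ideal of a point recovers the return set of that point.
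\end{proof}

\end{document}
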